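\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Lem}[Th]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ovl}{\overline}
\newcommand{\mcl}{\mathcal}

\title{Strongly Invertible Knots with Prism Manifold Surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The prism manifolds that arise from Dehn surgery on knots in $S^3$ are known, but the knots that produce them are not. We show that a strongly invertible knot with an integral prism manifold surgery bounds a once-punctured Klein bottle whose boundary slope is the surgery slope. If the knot is hyperbolic and its exterior contains no closed incompressible surface of genus two, it follows that it is primitive/Seifert-fibered, as conjectured by Ballinger et al.
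\end{abstract}

\maketitle

\section{Introduction}

There are two basic questions about spherical surgeries on knots in $S^3$: which manifolds occur, and which knots produce them. For torus knots and satellite knots, both were answered by Moser \cite{Mo} and by Bleiler and Hodgson \cite{BH}. For integral surgeries on arbitrary knots, the first question has been answered as well. Greene \cite{G1} treated lens spaces, and Gu \cite{Gu} treated the tetrahedral, octahedral and icosahedral manifolds. Ballinger et al.\ \cite{B1,B2,B3} listed the candidates among the prism manifolds $\mcl P(p,q)$, and Shang \cite{Sh} gave a braid word for a knot realizing each of them.

The second question is open. For lens spaces it is the subject of the Berge conjecture \cite{Be}. That conjecture is known for knots of genus $g$ when the slope is at least $4g-1$ \cite{Ba}, for knots of tunnel number one \cite{LMP}, and for $g\leq 5$ \cite{SS}. Ballinger et al.\ \cite[Conjecture 1.7]{B1} propose more generally that knots with spherical surgeries are primitive/primitive or primitive/Seifert-fibered in the sense of Dean \cite{De}.

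For a knot $K$ with a prism manifold surgery, the first task is to find a genus two handlebody in which $K$ is $(2,2)$ Seifert-fibered. A neighborhood of a once-punctured Klein bottle bounded by $K$ would be one. Every prism manifold contains a Klein bottle, but a priori the core of the surgery may have to meet it many times. Ichihara and Teragaito \cite{IT} studied Klein bottle surgeries with slope close to $4g$, whereas in the families of \cite{Sh} the ratio of slope to genus comes arbitrarily close to $2$. Our main result finds the Klein bottle for all strongly invertible knots, with no condition on the genus.

\begin{Th}\label{main}
Let $K$ be a strongly invertible knot in $S^3$. If surgery on $K$ with integral slope $r$ yields a prism manifold, then $K$ bounds a once-punctured Klein bottle with boundary slope $r$.
\end{Th}

\begin{Th}\label{psf}
Let $K$ be a hyperbolic knot with a prism manifold surgery, and suppose that its exterior contains no closed incompressible surface of genus two. Then $K$ is primitive/Seifert-fibered if and only if it is strongly invertible. In that case the surgery is the surface slope surgery of a primitive/$(2,2)$-Seifert-fibered position of $K$.
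\end{Th}

In particular, Theorem \ref{main} applies to all knots of tunnel number one. These results fall short of the full conjecture for prism manifolds in two ways. We do not prove that $K$ must be strongly invertible, and we do not rule out the genus two surface.

The proof counts disks in the intersection pattern of a Klein bottle with a Seifert surface. Scharlemann cycles are used as in \cite{CGLS}. The lower bound in Section 3 is a form of the $x$-face argument \cite{MS,LOT}, and the disks it produces resemble the clusters of two-cornered faces of Hoffman \cite{Ho} and of Lee, Oh and Teragaito \cite{LOT}. For a sphere or a projective plane, those authors use one cluster to lower the intersection number. Here we instead bound the number of clusters by four, using the homology of the complement of the Klein bottle. Greene's genus bound \cite{G2} then shows that there must be at least five.

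\medskip
\noindent\textbf{Notations.} Throughout, $K$ is a knot of genus $g$ with exterior $M$, and $Y=S^3_r(K)$ is the prism manifold $\mcl P(p,q)$ with Seifert invariants $(-1;(2,1),(2,1),(p,q))$, where $p>1$. After taking a mirror image we may assume that $r=4|q|$. The core of the surgery is $K^*\subset Y$, and it generates $H_1(Y)\cong\Z/r$. Recall from \cite[Section 2.1]{B1} that $p$ is odd and that
\begin{equation}\label{group}
\pi_1(Y)=\langle a,y\mid aya^{-1}=y^{-1},\ a^{2|q|}=y^p\rangle .
\end{equation}

\medskip
\noindent\textbf{Organization.} In Section 2 we bound the genus of $K$ and describe Klein bottles preserved by the inversion. In Section 3 we show that if a minimal one meets $K^*$ more than once, then a Seifert surface contains at least five disks of a special kind. In Section 4 we show that it contains at most four. Section 5 proves Theorem \ref{psf}.

\section{The Invariant Klein Bottles}

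The first two lemmas do not use the symmetry of $K$.

\begin{Lem}\label{torus}
Let $\Pi\subset Y$ be a Klein bottle, and let $V$ be $Y$ cut open along $\Pi$. Let $y\subset\partial V$ be a lift of a nonseparating two-sided curve of $\Pi$. Then $V$ is a solid torus, $H_1(V)/\langle y\rangle\cong\Z/|q|$, and the intersection number of $\Pi$ with $K^*$ is odd.
\end{Lem}

\begin{proof}
A neighborhood $N$ of $\Pi$ is a twisted $I$-bundle, and it has incompressible boundary. Since $\pi_1(Y)$ is finite, $\partial V$ compresses in $V$. The resulting sphere bounds a ball in $Y$, which cannot contain $\Pi$. Hence $V$ is a solid torus.

We have $H_1(N)=\Z a\oplus(\Z/2)y$, and $H_1(\partial N)$ has a basis $x,y$ with $x$ mapping to $2a$. If the meridian of $V$ is $q'x+p'y$, then $|H_1(Y)|=4|q'|$. So $|q'|=|q|$, which gives the second claim. Finally, $\Pi$ is one-sided and hence nonzero in $H_2(Y;\Z/2)$, while $K^*$ generates $H_1(Y)$.
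\end{proof}

\begin{Lem}\label{genus}
We have $2g\leq r-\sqrt r$.
\end{Lem}

\begin{proof}
We first show that $Y$ bounds a negative definite four manifold (compare \cite{B3}). Attach a 2-handle to $Y\times I$ along the nonseparating two-sided curve of a Klein bottle, with the surface framing. This surgers the Klein bottle to a nonseparating sphere, along which we attach a 3-handle. The new boundary is the filling of $V$ along $y$, which is a lens space or $S^3$. The cobordism has Euler characteristic zero and finite fundamental group, so it is a rational homology cobordism. Capping it off with a negative definite plumbing gives a negative definite $X$ with $\partial X=Y$ and $b_1(X)=0$.

The rest is Greene's argument \cite[Section 2]{G2}, which we repeat because $H_1(X)$ may have torsion. Let $W$ be the trace of the surgery. By Donaldson's theorem \cite{Do}, the intersection form of $X\cup -W$ is $-\Z^n$. Let $\sigma\in\Z^n$ be the class of a capped off Seifert surface, and put $k=\sum|\sigma_j|$. Since $\sum\sigma_j^2=r$, we have $\sqrt r\leq k\leq r$. Choose a Spin$^c$ structure whose first Chern class has all coordinates $\pm1$ and pairs with $\sigma$ to $\pm k$. Up to conjugation, it restricts on $Y$ to the structure labeled $i=(r-k)/2$.

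Since $Y$ is an L-space \cite{OS2}, its correction term is given by $4d(Y,i)=k^2/r-1-8t_i$. Here $t_i\geq 0$ is the $i$-th torsion coefficient of $K$, and it vanishes only when $i\geq g$ (see \cite[Section 2]{G2}). The inequality $c_1^2+b_2(X)\leq 4d(Y,i)$ of \cite{OS1} now reads
\[
\Big(-n+\frac{k^2}{r}\Big)+(n-1)\leq \frac{k^2}{r}-1-8t_i .
\]
Hence $t_i=0$, and $2g\leq r-k\leq r-\sqrt r$.
\end{proof}

\begin{Rem}\label{small}
If $r\leq 8$, then $g\leq2$, so the L-space knot $K$ is the torus knot $\mcl T(2g+1,2)$ by \cite{Gh,FRW}. By \cite{Mo}, $r=4g$ or $4g+4$. This knot bounds a M\"obius band of slope $4g+2$, and adding a half-twisted band changes the slope by $\pm2$. So Theorem \ref{main} holds for $r\leq 8$. Until the end of Section 4 we assume that $r\geq 12$, and then Lemma \ref{genus} gives
\begin{equation}\label{five}
r-2g+1\geq 5 .
\end{equation}
\end{Rem}

Now let $\iota$ be a strong inversion of $K$. Following Montesinos \cite{Mon}, we extend $\iota|_M$ over the surgery solid torus. The resulting involution $\iota$ of $Y$ reverses $K^*$, and $Y/\iota=S^3$. Let $L\subset S^3$ be the branch link, and let $\kappa=K^*/\iota$. This is an arc meeting $L$ exactly in its endpoints.

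\begin{Prop}\label{exist}
Some component $U$ of $L$ bounds an embedded disk whose interior meets $L$ transversely in exactly two points.
\end{Prop}

\begin{proof}
Finite group actions on spherical manifolds are conjugate to isometric actions \cite{DL}. So we may write $Y=S^3/G$ with $G\subset SO(4)$, and assume that $\iota$ lifts to an isometry normalizing $G$. In the presentation \eqref{group}, $G_0=\langle a^2,y\rangle$ is abelian. It is the only subgroup of index two, because $H_1(Y)$ is cyclic.

Choose a plane $E\subset\R^4$ on which $G_0$ acts by rotations. The action on $S^3$ is free, so the character of $E$ is faithful. Conjugation by $a$ inverts $y$ and fixes $a^2$. Neither element has order at most two, since $G$ is nonabelian and $r>4$. Hence conjugation by $a$ is neither the identity nor the inversion of $G_0$, and $E$ and $aE$ are inequivalent real representations of $G_0$. They are therefore orthogonal, and the pair $\{E,aE\}$ is preserved by the normalizer of $G_0$. It follows that the Clifford torus equidistant from $E$ and $aE$ is preserved by $G$ and by the lift of $\iota$. As $a$ exchanges its two sides, it covers an $\iota$-invariant Klein bottle $\Pi\subset Y$.

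The involution reverses $K^*$, so it acts as $-1$ on $H_1(Y)$. By Lemma \ref{torus}, $H_1(\Pi)\cong\Z\oplus\Z/2$ maps onto $H_1(Y)$. If $\iota$ acted trivially on $H_1(\Pi;\Q)$, then $2(\iota z-z)=0$ for all $z\in H_1(\Pi)$. This would give $4H_1(Y)=0$, which is false. Hence the compact surface $\Pi/\iota\subset S^3$ has $b_1=0$. It is not a projective plane, since it embeds in $S^3$. It is not a sphere, since $\Pi$ is nonorientable. So it is a disk, and its boundary is a component of $L$. As $\chi(\Pi)=0$, the disk has two interior branch points.
\end{proof}

We fix this component $U$ and write $L'=L-U$. Disks bounded by $U$ are always taken in general position. That is, their interiors are transverse to $L'$ and $\kappa$ and miss $\partial\kappa$, and they are not tangent to $\kappa$ at a point of $U$.

\begin{Def}
An embedded disk $D$ bounded by $U$ is \emph{admissible} if it meets $L'$ in exactly two points. We write $m(D)$ for the number of points in which its interior meets $\kappa$.
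\end{Def}

\begin{Lem}\label{disks}
Exactly one endpoint of $\kappa$ lies on $U$, and every embedded disk bounded by $U$ meets $L'$. The preimage of an admissible disk $D$ is a Klein bottle that meets $K^*$ transversely in $2m(D)+1$ points.
\end{Lem}

\begin{proof}
The preimage of any disk bounded by $U$ is a closed surface. It meets $K^*$ twice for each interior intersection with $\kappa$, and once for each endpoint of $\kappa$ on $U$. For the disk of Proposition \ref{exist} the total is odd by Lemma \ref{torus}, so exactly one endpoint lies on $U$. The total is then odd for every disk. Since $b_1(Y)=0$, every such preimage is nonorientable. A disk missing $L'$ would have a sphere as its preimage, and an admissible disk has a connected preimage of Euler characteristic zero.
\end{proof}

To prove Theorem \ref{main}, it therefore suffices to find an admissible disk with $m(D)=0$.

\begin{Rem}
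Taylor's sutured manifold theorems \cite{Ta} make arcs such as $\kappa$ disjoint from Thurston norm minimizing surfaces in a link exterior. They offer another approach when $\mathrm{lk}(U,L')=\pm2$. When the linking number is zero, the norm does not distinguish an admissible disk from a genus one Seifert surface of $U$ missing $L'$. The argument below treats both cases and does not use \cite{Ta}.
\end{Rem}

\section{Intersections with a Seifert Surface}

Let $m$ be the minimum of $m(D)$ over all admissible disks. In this section and the next, we assume that $m\geq1$ and derive a contradiction. Take an admissible disk $D$ with $m(D)=m$, and let $\Pi$ be its preimage.

Orient $K^*$, and label the points of $K^*\cap\Pi$ in order by $-m,\dots,m$, so that $\iota$ sends the point $i$ to the point $-i$. For $i<m$, let $\gamma_i$ be the arc of $K^*$ from $i$ to $i+1$. Let $\gamma_m$ be the arc from $m$ to $-m$. Then $\iota$ exchanges $\gamma_i$ and $\gamma_{-1-i}$ for $i<m$, and it preserves $\gamma_m$.

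Cutting $S^3$ along $D$ gives a ball, whose boundary consists of two copies $D^+$ and $D^-$ of $D$. The solid torus $V$ obtained by cutting $Y$ along $\Pi$ is a double branched cover of this ball. The preimages $T^\pm$ of $D^\pm$ are annuli with
\[
\partial V=T^+\cup T^- .
\]
Each of their two common boundary circles maps homeomorphically onto the preimage of $U$, which is a nonseparating two-sided curve of $\Pi$. Every point of $\Pi$ has two copies in $\partial V$. For $i\neq0$, the point $i$ has one copy in the interior of each annulus. The two copies of the point $0$ lie on different circles of $\partial T^+$.

By a theorem of Hirasawa, Hiura and Sakuma \cite{HHS}, a strongly invertible knot has a minimal genus Seifert surface whose interior is disjoint from its image under the inversion. So there is a genus $g$ Seifert surface $F\subset M$ with $F\cap\iota F=\emptyset$. It projects homeomorphically to a surface $\ovl F$ that is \emph{disjoint from $L$}.

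The curve $\partial\ovl F$ can be straightened in the pillowcase $\partial M/\iota$. Thus we may assume that $\partial F$ meets each of the $2m+1$ circles of $\Pi\cap\partial M$ in exactly $r$ points. We orient $F$ so that $\partial F$ runs $r$ times along $K^*$ in the positive direction. Subject to these conditions and to $m(D)=m$, choose $D$ and $\ovl F$ transverse and with as few components of intersection as possible.

\begin{Def}
An \emph{edge} is an arc of $F\cap\Pi$. Each of its ends has a label in $\{-m,\dots,m\}$, and the edge is \emph{level} if the two labels agree. A \emph{face} is a component of $F$ cut along $F\cap\Pi$. A \emph{corner} is an arc of $\partial F$ between consecutive ends of edges. It has \emph{type} $i$ if it runs along $\gamma_i$.
\end{Def}

We regard the faces as surfaces in $V$. Each edge then has two copies in $\partial V$. Since $\ovl F$ misses $U$, one copy lies entirely in $T^+$ and the other lies entirely in $T^-$.

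\begin{Lem}\label{circles}
No circle of $F\cap\Pi$ bounds a disk in $F$.
\end{Lem}

\begin{proof}
Otherwise there is an innermost such disk $E\subset\ovl F$, and $\partial E$ bounds a disk $D_1\subset D$. The sphere $E\cup D_1$ meets $L'$ in an even number of points, all of them in $D_1$. By Lemma \ref{disks}, the disk $(D-D_1)\cup E$ must meet $L'$, so it is admissible. It meets $\kappa$ no more often than $D$ does. After a small push it has fewer components of intersection with $\ovl F$, contrary to our choices.
\end{proof}

\begin{Lem}\label{level}
Every level edge has label $0$.
\end{Lem}

\begin{proof}
In the oriented boundary of a face, an edge runs from the end of one corner to the beginning of the next. So a copy of a level edge with label $i$ joins the two copies of the point $i$ in $\partial V$. If $i\neq0$, these lie in the interiors of different annuli $T^\pm$, which is impossible.
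\end{proof}

\begin{Lem}\label{sch}
There is no disk face whose corners all have the same type.
\end{Lem}

\begin{proof}
Suppose that $f$ is such a face, and let $\ovl f\subset\ovl F$ be its image. By Lemma \ref{circles} it has at least one corner. No edge occurs twice in $\partial f$, because the corners on the other side of each edge have different types from those of $f$. We construct an admissible disk that meets $\kappa$ fewer than $m$ times.

Let $B$ be the ball neighborhood of $\kappa$ covered by the surgery solid torus. Then $D\cap B$ consists of disks $\delta_1,\dots,\delta_m$ transverse to $\kappa$, numbered starting from $U$, and a disk $\delta_0$ bounded by $U\cap B$ and an arc $\omega\subset\partial B$. Cut $\partial B$ along $\omega$ and the circles $\partial\delta_j$, $j\geq 1$. The pieces are:
\begin{itemize}
\item an annulus $A_0$, bounded by $\partial\delta_1$ and by the union of two copies of $\omega$;
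\item annuli $A_j$ between $\partial\delta_j$ and $\partial\delta_{j+1}$, for $0<j<m$;
\item a disk $A_m$, which meets $L'$ twice.
\end{itemize}
All corners of $\ovl f$ lie in a single piece $A_j$. If $j<m$, they all cross $A_j$ in the same direction.

\smallskip
\emph{Case $0<j<m$.} A copy of an edge of $\ovl f$ joins the two ends of $A_j$ within $D^+$ or within $D^-$. So $A_j$ meets $D$ from the same side at both ends, and
\[
S=(D-\delta_j-\delta_{j+1})\cup A_j
\]
is an orientable genus one surface bounded by $U$. The curve $\partial\ovl f$ has nonzero algebraic intersection with the core of $A_j$, so it does not separate $S$. Compressing $S$ along $\ovl f$ gives an admissible disk that meets $\kappa$ in $m-2$ interior points.

\smallskip
\emph{Case $j=0$.} Say that $A_0$ meets $D$ along $\partial\delta_1$ from the positive side. Every edge of $\ovl f$ has one end on $\partial\delta_1$, so $\ovl f$ meets $D$ only from the positive side. Let $\omega^\pm\subset\partial A_0$ be the copies of $\omega$ on the two sides of $D$, and let $D_0$ be the closure of $D-\delta_0-\delta_1$. Glue $A_0$ to $D_0$ along $\partial\delta_1$ and along $\omega^+$, and glue $\delta_0$ to $A_0$ along $\omega^-$.

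Four sheets meet along $\omega$. In cyclic order they are $D_0$, the part of $A_0$ at $\omega^+$, $\delta_0$, and the part of $A_0$ at $\omega^-$. We have glued them in adjacent pairs, so the two seams can be pushed apart. This gives an embedded surface $S$ with $\partial S=U$ and $\chi(S)=-1$, which winds once around $U$ near each endpoint of $\omega$. The positive side of $D_0$ continues to the outer side of $A_0$ along both $\partial\delta_1$ and $\omega^+$, so $S$ is orientable. As before, $\partial\ovl f$ is nonseparating in $S$. Compressing along $\ovl f$ gives an admissible disk that meets $\kappa$ in $m-1$ interior points.

\smallskip
\emph{Case $j=m$.} The disk $S=(D-\delta_m)\cup A_m$ meets $L'$ in four points and $\kappa$ in $m-1$ interior points. Its preimage is $\Pi$ tubed along $\gamma_m$. The curve $\partial f$ crosses the core circle of this tube always in the same direction, so it is homotopically nontrivial in the preimage of $S$. Hence the disk $S_1\subset S$ bounded by $\partial\ovl f$ meets $L'$. As $S_1\cup\ovl f$ is a sphere, $S_1$ meets $L'$ in two or four points. Four is excluded by Lemma \ref{disks}. So $(S-S_1)\cup\ovl f$ is an admissible disk that meets $\kappa$ in at most $m-1$ interior points.
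\end{proof}

\begin{Def}
A \emph{cluster} is a component of $F$ cut along the circles and the non-level edges of $F\cap\Pi$. Thus it is a union of faces glued along level edges. An edge in the oriented boundary of a cluster is an \emph{ascent} if it runs from a smaller label to a larger one. A cluster is \emph{descending} if it is a disk with no ascents and no corners of type $m$.
\end{Def}

\begin{Prop}\label{lower}
There are at least $r-2g+1$ descending clusters.
\end{Prop}

\begin{proof}
For a cluster $C$, let $u(C)$ be its number of ascents, and let $c(C)$ be its number of corners of type $m$. Let $e$ be the number of non-level edges. Then $\sum\chi(C)=\chi(F)+e$ and $\sum c(C)=r$. Each non-level edge is traversed once in each direction, so $\sum u(C)=e$. Hence
\begin{equation}\label{index}
\sum_C\big(\chi(C)-u(C)+c(C)\big)=r-2g+1 .
\end{equation}

A corner of type $m$ is followed by an edge that starts at the label $-m$. This edge is not level by Lemma \ref{level}, so it is an ascent. Thus $u(C)\geq c(C)$. Each term of \eqref{index} is therefore at most $1$, with equality only if $C$ is a disk and $u(C)=c(C)$.

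Let $C$ be such a disk, and suppose that $c(C)>0$. If all its corners had type $m$, it would be a single face, contrary to Lemma \ref{sch}. So some edge of $\partial C$ leads from a corner of another type to a corner of type $m$. This edge ends at the label $m$, so it is an ascent that we have not yet counted. Then $u(C)>c(C)$, a contradiction. Hence $u(C)=c(C)=0$, and every positive term of \eqref{index} comes from a descending cluster.
\end{proof}

\begin{Lem}\label{two}
Every face of a descending cluster has a level edge, and all its corners have type $-1$ or $0$.
\end{Lem}

\begin{proof}
Suppose that a corner of type $i$ is followed in the face by a corner of type $j$. The edge between them runs from the label $i+1$ to the label $j$. If it is level, then $(i,j)=(-1,0)$. Otherwise $j\leq i$, since it is not an ascent. If there were no level edge, the type would be constant around the face, contrary to Lemma \ref{sch}. From one level edge to the next, the type weakly decreases from $0$ to $-1$, so it takes no other value.
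\end{proof}

\section{The Homology of the Solid Torus}

We now show that each descending cluster takes up at least a quarter of the points of $\partial F$ with label $0$. Name the two sides of $D$ so that the initial point of $\gamma_{-1}$ lies in $T^+$. Applying $\iota$, we see that the terminal point of $\gamma_0$ lies in $T^+$ too. The other endpoints of these two arcs are the copies of the point $0$, which lie on $\partial T^+$. Hence both arcs define classes in
\[
H_1(V,T^+)\cong\Z/|q| ,
\]
where the isomorphism comes from Lemma \ref{torus}.

By Lemma \ref{two}, each non-level edge of a face of a descending cluster has an end at the initial point of $\gamma_{-1}$ or at the terminal point of $\gamma_0$. So it lies in $T^+$. For such a face $f$, let $s(f)$ be its number of corners, and let $\ell(f)$ be the number of its level edges that lie in $T^-$.

\begin{Lem}\label{relation}
Let $f_1$ and $f_2$ be faces of descending clusters with $\ell(f_1)=0$. Then $q$ divides $s(f_1)\ell(f_2)$.
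\end{Lem}

\begin{proof}
Since $V/\iota$ is a ball, $\iota$ acts as $-1$ on $H_1(V)\cong\Z$, and hence on its quotient $H_1(V,T^+)$. It also sends $\gamma_{-1}$ to $\gamma_0$ with the orientation reversed. Therefore
\[
[\gamma_{-1}]=[\gamma_0]\in H_1(V,T^+).
\]

Extend the edges radially to the points of $K^*\cap\partial V$. A level edge in $T^-$ then runs from the terminal point of $\gamma_{-1}$ to the initial point of $\gamma_0$. These points lie on different boundary circles of $T^-$, so all such edges represent the same generator of $H_1(\partial V,T^+)\cong\Z$. Since $H_1(V,\partial V)=0$, the image $\xi$ of this class generates $H_1(V,T^+)$.

The boundary of a face is null-homologous in $V$, so
\[
s(f)[\gamma_0]+\ell(f)\xi=0
\]
for $f=f_1,f_2$. The first relation says that $s(f_1)[\gamma_0]=0$. Multiplying the second by $s(f_1)$ gives $s(f_1)\ell(f_2)\xi=0$.
\end{proof}

\begin{Prop}\label{upper}
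There are at most four descending clusters.
\end{Prop}

\begin{proof}
Call a face of a descending cluster \emph{positive} if $\ell(f)=0$, that is, if all its edges lie in $T^+$.

Let $C$ be a descending cluster with $n$ level edges and $k$ positive faces. Then $n\geq1$ by Lemma \ref{two}, and the disk $C$ consists of $n+1$ faces. Each level edge has exactly one copy in $T^-$, so $\sum_{f\subset C}\ell(f)=n$. Hence
\[
\sum_{\ell(f)>0}\big(\ell(f)-1\big)=n-(n+1-k)=k-1 .
\]
It follows that $k\geq1$, and that $C$ has a face $f_2$ with $1\leq\ell(f_2)\leq k$. Let $f_1$ be a positive face of $C$ with the fewest corners. By Lemma \ref{relation}, the total number of corners of the positive faces of $C$ is at least
\[
k\,s(f_1)\geq\ell(f_2)s(f_1)\geq|q| .
\]

Each corner of a positive face has exactly one endpoint with label $0$, and there it abuts an edge in $T^+$. At any point of $\partial F$ with label $0$, only one of the two adjacent corners abuts the copy of the edge that lies in $T^+$. There are $r=4|q|$ such points. So the positive faces of all descending clusters together have at most $4|q|$ corners, and the proposition follows.
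\end{proof}

\begin{Rem}
Propositions \ref{lower} and \ref{upper} contradict \eqref{five}. Hence $m=0$. By Lemma \ref{disks}, $\Pi$ meets $K^*$ once, so $\Pi\cap M$ is a once-punctured Klein bottle with boundary slope $r$. Together with Remark \ref{small}, this completes the proof of Theorem \ref{main}.
\end{Rem}

\section{Primitive/Seifert-Fibered Knots}

\begin{Def}[\cite{De}]
A curve on the boundary of a genus two handlebody is \emph{primitive} if attaching a 2-handle along it gives a solid torus. It is \emph{$(m,n)$ Seifert-fibered} if the result is Seifert fibered over the disk with two exceptional fibers, of multiplicities $m$ and $n$. A knot is \emph{primitive/Seifert-fibered} if it lies on a genus two Heegaard surface of $S^3$ so that it is primitive on one side and Seifert-fibered on the other.
\end{Def}

\begin{Prop}\label{dich}
Let $K$ be a strongly invertible hyperbolic knot with a prism manifold surgery of slope $r$. Then either $K$ has a primitive/$(2,2)$-Seifert-fibered position with surface slope $r$, or $M$ contains a closed incompressible surface of genus two.
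\end{Prop}

\begin{proof}
By \cite{BZ}, $r$ is integral or half integral. Its numerator is $\pm4|q|$, so it is integral. By Theorem \ref{main}, some Klein bottle $\Pi\subset Y$ meets $K^*$ once. Let $H\subset M$ be an $I$-bundle neighborhood of $\Pi\cap M$. Let $X$ be the closure of $M-H$, and put $T=H\cap X$. Then $X$ is the exterior of the arc $\gamma=K^*\cap V$ in the solid torus $V$ of Lemma \ref{torus}, and $T$ is a twice-punctured torus.

Since $r$ is integral, we may identify $K$ with the core of the annulus $H\cap\partial M$. This places $K$ on the boundary of the genus two handlebody $H$, with surface slope $r$. Attaching a 2-handle to $H$ along $K$ gives the twisted $I$-bundle over $\Pi$, so $K$ is $(2,2)$ Seifert-fibered in $H$. The closure $H'$ of $S^3-H$ is the union of $X$ and a solid torus along a longitudinal annulus. Hence $H'$ is homeomorphic to $X$, by a map that sends $K$ to a meridian of $\gamma$.

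Suppose first that $T$ compresses in $X$. A compressing disk is either a meridian disk of $V$, or it cuts off a ball containing $\gamma$. In both cases $\gamma$ misses a meridian disk of $V$, so it is a properly embedded arc in the complementary ball. If it were knotted in this ball, then $K^*$ would have a local knot. As $Y\neq S^3$, this would give an essential annulus in the hyperbolic manifold $M$. So $\gamma$ is parallel into $\partial V$. Therefore $H'$ is a handlebody, and $K$ is primitive in it.

Suppose instead that $T$ is incompressible in $X$. Jaco's handle addition lemma \cite{Ja} concerns an irreducible manifold with compressible boundary and a curve on the boundary whose complement is incompressible. It states that attaching a 2-handle along the curve gives a manifold with incompressible boundary. Here $X$ is irreducible, and attaching a 2-handle along the meridian of $\gamma$ gives the solid torus $V$. So $\partial X$ must be incompressible in $X$. Since $T$ is also incompressible in the $I$-bundle $H$, the group $\pi_1(X)$ injects into $\pi_1(M)$. A parallel copy of $\partial X$ is then a closed incompressible surface of genus two in $M$.
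\end{proof}

\begin{Rem}
Conversely, a primitive/Seifert-fibered knot has tunnel number one, and the hyperelliptic involution of its genus two Heegaard splitting gives a strong inversion. Combined with Proposition \ref{dich}, this proves Theorem \ref{psf}.
\end{Rem}

\end{document}
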